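\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=24 true cm, totalwidth=15 true cm]{geometry}

\title{Skolem-Mahler-Lech type theorems and Picard-Vessiot extensions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\seq}{\operatorname{Seq}}
\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}

\begin{document}
\maketitle

\begin{abstract}
Wibmer proved that a linear difference system over $k(z)$ has a Picard-Vessiot extension inside the ring of sequences exactly when an associated case of the dynamical Mordell-Lang conjecture holds. He also showed that, taken over all systems, both statements are equivalent to the Skolem-Mahler-Lech theorem with rational function coefficients.

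We give a short proof of these equivalences. The extension is built directly from the zero sets of sequences, without Picard-Vessiot rings, and the only outside result needed is Hilbert's basis theorem.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $\s$ denotes the shift. An equation
\[E\colon\quad \s^n(y)+h_{n-1}\s^{n-1}(y)+\cdots+h_0y=0,\qquad h_0,\ldots,h_{n-1}\in k(z),\]
raises two questions, which we name as in \cite{Wib}.

\bigskip

\noindent{\bf Problem SML:} If a sequence $f\colon\N\to k$ satisfies $E$ at all large indices, must its zeros form a finite union of arithmetic progressions?

\bigskip

\noindent{\bf Problem PV:} Can a Picard-Vessiot extension for $E$ be realized by $k$-valued sequences?

\bigskip

For constant $h_i$ the first question is settled by the Skolem-Mahler-Lech theorem \cite{Lech}. Bell, Burris and Yeats \cite{BBY} settled it for polynomial $h_i$ with $h_0$ a non-zero constant. To our knowledge the general case is open; see \cite[Section 2.2]{Xie}. Wibmer \cite{Wib} proved that the two questions are equivalent to each other and to a case of the dynamical Mordell-Lang conjecture, in the sense of Theorems \ref{theo:main} and \ref{theo:global} below. Later, Ghioca and Xie \cite{GX} solved the analog of Problem SML in which $z\mapsto z+1$ is replaced by a rational map of degree at least two, and Wibmer's appendix to that paper deduces the analog of Problem PV.

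The proof in \cite{Wib}, which is the only proof of the equivalences known to us, rests on two results of van der Put and Singer. The first places a $\s$-simple solution ring inside the ring of sequences \cite[Prop.~4.1]{vdPS}. It assumes that $k$ is algebraically closed, so a descent argument is added. The second decomposes such a ring into integral domains \cite[Cor.~1.16]{vdPS}. We use neither result, and we need no prime ideals at all. Instead we show that if all zero sets in a Noetherian shift-stable ring of sequences are periodic, then the ring contains a sequence $f$ supported on one residue class modulo their least common period $l$. The quotients
\[\frac{\s^j(f)}{f+\s(f)+\cdots+\s^{l-1}(f)}\]
then split the ring of fractions into fields. This is the implication (a)$\Rightarrow$(b) of Proposition~\ref{prop:key}.

The theorems and their corollaries are due to Wibmer. We also keep his translation between orbits and sequences, and the short arguments for (c)$\Rightarrow$(a) in Proposition \ref{prop:key} and for Lemmas \ref{lemma:RA} and \ref{lemma:finite} are essentially in \cite{Wib}. Step 1 of Proposition \ref{prop:key} adapts a familiar device of algebraic dynamics, which is to pass to a progression along which the closure of an orbit is minimal. See \cite{BGT} for related Noetherian arguments.

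\section{Sequences and Picard-Vessiot extensions}

We use the definitions of \cite{Wib}. A \emph{$\s$-ring} is a commutative ring $R$ with an endomorphism $\s$, and $R^\s$ is its subring of fixed elements. A \emph{$\s$-pseudo field} of \emph{period} $l$ is a $\s$-ring
\[L=e_0L\oplus\cdots\oplus e_{l-1}L,\]
where the $e_j$ are orthogonal idempotents, $\s(e_j)=e_{j+1}$ with indices modulo $l$, and each $e_jL$ is a field. Put $K=k(z)$ with $\s(z)=z+1$, and let $A\in\Gl_n(K)$. A \emph{fundamental matrix} for $\s(y)=Ay$ is an invertible matrix $Y$ with $\s(Y)=AY$.

\begin{defi}
A \emph{Picard-Vessiot extension} for $\s(y)=Ay$ is a $\s$-pseudo field $L$ extending $K$ such that $L^\s=k$ and $L$ is the total ring of fractions of $K[Y_{ij}]$ for some fundamental matrix $Y\in\Gl_n(L)$.
\end{defi}

Let $\seq_k$ be the ring of sequences $\N=\{0,1,\ldots\}\to k$ modulo those that are eventually zero, with the automorphism $\s(g)(i)=g(i+1)$. Evaluation at large integers makes $K$ a $\s$-subring of $\seq_k$. We have $\seq_k^\s=k$, and the units of $\seq_k$ are the sequences with finitely many zeros. The \emph{support} of $g$ is the set $\{i\mid g(i)\neq0\}$. Supports and zero sets are always understood up to finite sets.

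A subset of $\N$ is \emph{$l$-periodic} if, up to a finite set, it is a union of residue classes modulo $l$. It is \emph{periodic} if this holds for some $l\geq1$. As usual, single points count as arithmetic progressions, so that \emph{periodic} means the same as \emph{a finite union of arithmetic progressions}. Periodic sets are closed under complements, translations, finite unions and finite intersections.

For a $\s$-subring $R$ of $\seq_k$ put
\[L(R)=\{g/u\mid g,u\in R,\ u\text{ has finitely many zeros}\}\subset\seq_k.\]
This is again a $\s$-subring. Since $g/u$ has the same support as $g$, an element of $L(R)$ with finitely many zeros is invertible in $L(R)$.

\begin{prop}\label{prop:key}
For a Noetherian $\s$-subring $R$ of $\seq_k$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] Every element of $R$ has periodic support.
\item[\rm(b)] $L(R)$ is a $\s$-pseudo field.
\item[\rm(c)] Some $\s$-pseudo field inside $\seq_k$ contains $R$.
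\end{enumerate}
If they hold, then $L(R)$ is the total ring of fractions of $R$, and its period is the least $l$ for which all elements of $R$ have $l$-periodic support.
\end{prop}

\begin{proof}
Clearly (b) implies (c). Assume (c), say $R\subset L=e_0L\oplus\cdots\oplus e_{l-1}L\subset\seq_k$. The support of $e_j$ is $l$-periodic because $\s^l(e_j)=e_j$. For $g\in R$, the product $e_jg$ is either zero or invertible in $e_jL$, and in the second case it has the same support as $e_j$. So the support of $g$ is a union of supports of some of the $e_j$, and (a) follows.

Now assume (a). We prove (b) in three steps.

\medskip

\emph{Step 1: The supports have a common period.} For an infinite arithmetic progression $P$, let $I(P)$ be the ideal of all $g\in R$ that vanish at all but finitely many points of $P$. As $R$ is Noetherian, we can choose $P=a+m\N$ with $I(P)$ maximal among these ideals. Suppose that $g\in R$ has infinitely many zeros in $P$. By (a) it vanishes on an infinite progression $P'\subset P$. Since $I(P')\supset I(P)$, maximality gives $g\in I(P')=I(P)$. Thus every element of $R$ is either eventually zero or eventually non-zero on $P$. Applied to $g,\s(g),\ldots,\s^{m-1}(g)$, this shows that the support of every $g\in R$ is $m$-periodic.

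From now on let $l\geq 1$ be the least common period of the supports.

\medskip

\emph{Step 2: Some $f\in R$ has a single class modulo $l$ as its support.} Choose a non-zero $f\in R$ whose support consists of as few classes as possible. Then every non-zero multiple of $f$ in $R$ has the same support as $f$. Suppose that this support contains the classes of $c$ and $c+d$, where $0<d<l$. For $g\in R$ and $i\in\N$, the multiple $f\s^i(g)$ vanishes on both classes or on neither. In other words, $g$ vanishes on the class of $c+i$ if and only if it vanishes on the class of $c+i+d$. So all supports are $d$-periodic, contrary to the choice of $l$.

\medskip

\emph{Step 3: The fields.} The supports of $f,\s(f),\ldots,\s^{l-1}(f)$ are the $l$ residue classes. Hence the sum $u$ of these sequences has finitely many zeros, and the elements
\[e_j=\s^j(f)/u\in L(R),\qquad j=0,\ldots,l-1,\]
are the indicator functions of the classes. They are orthogonal idempotents with sum $1$, and $\s(e_j)=e_{j+1}$. Let $g\in L(R)$ with $e_jg\neq0$. The support of $g$ is $l$-periodic, so it contains that of $e_j$. Therefore $v=e_jg+1-e_j$ has finitely many zeros, and $e_jv^{-1}$ is an inverse of $e_jg$ in $e_jL(R)$. So $e_jL(R)$ is a field. This proves (b), with period $l$.

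\medskip

Finally, a non-zero divisor of $R$ remains one in $L(R)$, as one sees by clearing denominators. It is then invertible in $L(R)$, because $L(R)$ is a product of fields. So $L(R)$ is the total ring of fractions of $R$.
\end{proof}

We will apply the proposition to the following ring.

\begin{lemma}\label{lemma:RA}
Every $A\in\Gl_n(K)$ has a fundamental matrix $Y\in\Gl_n(\seq_k)$. The ring $R_A=K[Y_{ij}]$ is a Noetherian $\s$-subring of $\seq_k$. It contains the entries of every solution $y\in\seq_k^n$ of $\s(y)=Ay$, and so it does not depend on the choice of $Y$.
\end{lemma}

\begin{proof}
Take $b\in\N$ such that $A(i)$ is defined and invertible for all $i\geq b$, and put $Y(i)=A(i-1)\cdots A(b)$ for $i>b$. This is a fundamental matrix. For any fundamental matrix $Y$, the ring $K[Y_{ij}]$ is stable under $\s$ because $\s(Y)=AY$, and it is Noetherian by Hilbert's basis theorem. If $\s(y)=Ay$, then $\s$ fixes $Y^{-1}y$, so $y\in Yk^n$.
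\end{proof}

\section{Dynamical Mordell-Lang and the main theorem}

Let $\s\colon X\dashrightarrow X$ be a rational self-map of a variety. The orbit of a point $x$ is \emph{defined} if it never leaves the domain of definition of $\s$. In that case the \emph{return set} of $x$ to a closed subvariety $V\subset X$ is $\{i\in\N\mid\s^i(x)\in V\}$.

\bigskip

\noindent{\bf Problem DML:} In characteristic zero, is every return set a finite union of arithmetic progressions?

\bigskip

The dynamical Mordell-Lang conjecture predicts that it is; see \cite{Xie} for a survey. We allow $V$ to be reducible. This makes no difference, since finite unions of periodic sets are periodic.

Statements (i)--(iii) below are those of \cite[Theorem 3.1]{Wib}. We add (iv) and compare each of them with it.

\begin{theo}[Wibmer]\label{theo:main}
Let $A\in\Gl_n(k(z))$, let $X=\A^1_k\times\Gl_{n,k}$, and let $\s\colon X\dashrightarrow X$ be given by $\s(b,B)=(b+1,A(b)B)$. Call $x=(b,B)\in X(k)$ \emph{admissible} if $b\in\N$ and the orbit of $x$ is defined. The following are equivalent:
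\begin{enumerate}
\item For every admissible $x$, the return set of $x$ to every closed subvariety of $X$ is a finite union of arithmetic progressions.
\item For some admissible $x$, the return set of $x$ to every closed subvariety of $X$ is a finite union of arithmetic progressions.
\item The ring $\seq_k$ contains a Picard-Vessiot extension of $k(z)$ for $\s(y)=Ay$.
\item Every element of $R_A$ has periodic support.
\end{enumerate}
\end{theo}

\begin{proof}
Let $x=(b,B)$ be admissible and write $\s^i(x)=(b+i,Y(b+i))$. This defines a fundamental matrix $Y\in\Gl_n(\seq_k)$, so $R_A=K[Y_{ij}]$. Let $F\in k[z,Z_{ij}]$ be a polynomial in the coordinates of $X$, and put $g=F(z,Y)\in R_A$. Then
\[F(\s^i(x))=g(b+i),\]
so the return set of $x$ to the zero locus $\V(F)\subset X$ is a translate of the zero set of $g$. Every closed subvariety is a finite intersection of sets $\V(F)$. Every element of $R_A$ takes the form $F(z,Y)$ after multiplication by a non-zero polynomial in $z$, which does not change its support. Hence all return sets of $x$ are periodic if and only if (iv) holds. Condition (iv) does not involve $x$, and $(b,B)$ is admissible for all large $b\in\N$. So (i), (ii) and (iv) are equivalent.

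A Picard-Vessiot extension inside $\seq_k$ contains $K$ and a fundamental matrix, so it contains $R_A$. By Proposition \ref{prop:key}, (iii) therefore implies (iv).

Conversely, if (iv) holds, the same proposition shows that $L=L(R_A)$ is a $\s$-pseudo field and is the total ring of fractions of $K[Y_{ij}]$. We have $Y\in\Gl_n(L)$ because $\det(Y)$ has finitely many zeros, and $L^\s=k$ because $\seq_k^\s=k$. This is (iii).
\end{proof}

We now recover the applications in \cite{Wib}. For an equation $E$ with $h_0\neq0$, let $A(E)\in\Gl_n(K)$ be its companion matrix, which has determinant $\pm h_0$. If $f$ solves $E$, then the column $(f,\s(f),\ldots,\s^{n-1}(f))^T$ solves $\s(y)=A(E)y$. So Lemma \ref{lemma:RA} gives
\begin{equation}\label{eq:companion}
f\in R_{A(E)}\quad\text{for every solution $f\in\seq_k$ of $E$.}
\end{equation}

\begin{cor}\label{cor:SML}
Suppose that $h_0\neq0$ and that $A=A(E)$ satisfies the conditions of Theorem~\ref{theo:main}. Let $l$ be the period of the Picard-Vessiot extension $L(R_A)$. Then the zero set of every solution of $E$ is $l$-periodic, and $l$ is the least common period of the zero sets of all elements of $R_A$.
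\end{cor}

\begin{proof}
Combine (\ref{eq:companion}) with Proposition \ref{prop:key}.
\end{proof}

The next corollary, which is not used elsewhere, relies on a theorem of Bell \cite{Bell}: for an automorphism of an affine variety over a field of characteristic zero, every return set is a finite union of arithmetic progressions.

\begin{cor}
If $A\in\Gl_n(k[z])$, then $\seq_k$ contains a Picard-Vessiot extension for $\s(y)=Ay$. If $h_1,\ldots,h_{n-1}\in k[z]$ and $h_0\in k\smallsetminus\{0\}$, then Problem SML has a positive answer for $E$, as first shown in \cite{BBY}.
\end{cor}

\begin{proof}
For $A\in\Gl_n(k[z])$ the map $\s$ is an automorphism of the affine variety $X$, with inverse $(b,B)\mapsto(b-1,A(b-1)^{-1}B)$. Bell's theorem gives (i) of Theorem \ref{theo:main}, and hence (iii). For the second claim, note that $A(E)\in\Gl_n(k[z])$ and apply Corollary \ref{cor:SML}.
\end{proof}

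The following example illustrates the construction. It also shows that the ring to which we apply Proposition \ref{prop:key} need not be $\s$-simple, i.e., it may have a non-zero proper $\s$-stable ideal.

\begin{ex}
Let $k=\mathbb{Q}$ and let $E$ be $\s^2(y)-2y=0$. The solutions are spanned by $f=(1,0,2,0,4,\ldots)$ and $\s(f)=(0,2,0,4,0,\ldots)$. Since $f\s(f)=0$, every element of $R=R_{A(E)}$ has the form
\[g=h+p(f)+q(\s(f)),\qquad h\in K,\quad p,q\in tK[t].\]
Comparing rates of growth, we see that $g$ is eventually non-zero at the even indices unless $h=p=0$, and eventually non-zero at the odd indices unless $h=q=0$. So (iv) holds with $l=2$, and the $\s$-stable ideal $(f,\s(f))$ of $R$ does not contain $1$. Step 3 produces $u=(1,2,2,4,4,\ldots)$ and the idempotent $e_0=f/u=(1,0,1,0,\ldots)$ of $L(R)$.
\end{ex}

\section{Equivalence of the three problems}

To let the equation vary, we only need to know which sequences occur in the rings $R_A$.

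\begin{lemma}\label{lemma:finite}
A sequence $g\in\seq_k$ satisfies a linear difference equation over $K$ if and only if $g\in R_A$ for some $n$ and some $A\in\Gl_n(K)$.
\end{lemma}

\begin{proof}
For each $d$, the polynomials of degree at most $d$ in the $Y_{ij}$ form a finite dimensional $K$-subspace of $R_A$ that is stable under $\s$. So for $g\in R_A$ the sequences $g,\s(g),\s^2(g),\ldots$ are linearly dependent over $K$.

Conversely, let $E$ be an equation of least order satisfied by $g\neq0$. Then $h_0\neq0$, since otherwise applying $\s^{-1}$ would lower the order. By (\ref{eq:companion}) we have $g\in R_{A(E)}$.
\end{proof}

\begin{theo}[{Wibmer \cite[Theorem 4.1]{Wib}}]\label{theo:global}
For a field $k$ of characteristic zero the following are equivalent:
\begin{enumerate}
\item For all $n$ and all $A\in\Gl_n(k(z))$, Problem DML has a positive answer for the map $\s$ of Theorem~\ref{theo:main} and every point of $X(k)$ whose orbit is defined.
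\item Problem SML has a positive answer for every equation $E$ over $k(z)$.
\item For all $n$ and all $A\in\Gl_n(k(z))$, the ring $\seq_k$ contains a Picard-Vessiot extension of $k(z)$ for $\s(y)=Ay$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{lemma:finite}, statement (ii) says that condition (iv) of Theorem \ref{theo:main} holds for every $A$. That theorem therefore shows that (ii) and (iii) are equivalent, and that each is equivalent to (i) for admissible points.

It remains to pass from admissible points to an arbitrary $x=(b,B)\in X(k)$ whose orbit is defined. The automorphism $(c,C)\mapsto(c-b,C)$ of $X$ conjugates the map attached to $A(z)$ into the map attached to $A(z+b)$. It sends $x$ to $(0,B)$, which is admissible for the latter map. So the return sets of $x$ are return sets of an admissible point.
\end{proof}

\end{document}
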